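\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\title{Hilbert's seventeenth problem for $p$-adic analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
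\maketitle

\begin{abstract}
Let $k$ be a $p$-adic field and $M$ an analytic manifold of dimension $n$ over $k$, not necessarily compact. We prove that every meromorphic function on $M$ with integral values is given by one formula in the Kochen operator, which depends only on $k$ and $n$. We also prove that $k(\!(x_1,\dots,x_n)\!)$ has finite $p$-adic Pythagoras number, as do the function fields over rings of formal, convergent or restricted power series.

Both results come from a bound for the $p$-adic Pythagoras number of function fields over Noetherian henselian rings in terms of their residue fields. To obtain it we lift zeros of a system of power sums from the special fibre of a model, at a cost which is polynomial in the number of equations.
\end{abstract}

\section{Introduction}

In \cite{Kochen} Kochen found a $p$-adic counterpart of Artin's solution to Hilbert's seventeenth problem. Positivity is replaced by integrality, and squaring by a rational function whose values are always integral.

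Let us fix the notation. Let $k$ be a finite extension of $\mathbf{Q}_p$, which we view as the completion of a number field $k_0$ at a prime $\fp$. Let $\fo\subset k_0$ be the valuation ring of $\fp$, $\varpi$ a uniformiser of $\fo$, and $\mathbf{F}_q$ its residue field. The \textit{Kochen operator} is
\[ \gamma(X)=\frac{1}{\varpi}\cdot\frac{X^q-X}{(X^q-X)^2-1}. \]
A $\fp$-\textit{valuation} on an extension $F$ of $k_0$ is a Krull valuation $w$ with $\fo\subseteq\cO_w$ and $\cO_w/\varpi\cO_w=\mathbf{F}_q$. Denote by $R(F)$ the intersection of the rings of all $\fp$-valuations of $F$. By the work of Kochen and Roquette, see \cite[\S 6]{PR}, its elements are exactly those of the form
\begin{equation}\label{eq Kochen}
\frac{P(\gamma(g_1),\dots,\gamma(g_N))}{1+\varpi P'(\gamma(h_1),\dots,\gamma(h_N))},\qquad g_i,h_i\in F,
\end{equation}
where $P$ and $P'$ are polynomials over $\fo$. Anscombe, Dittmann and Fehm \cite{ADF} introduced the $\fp$-\textit{Pythagoras number} $\pi_\fp(F)$, which measures the size of the formulae that are needed. It is finite when finitely many pairs $(P,P')$ suffice for all of $R(F)$. In that case $R(F)$ is a Diophantine subset of $F$.

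For sums of squares the corresponding bounds are well known. Pfister \cite{Pfister} proved that $2^n$ squares suffice in $\mathbf{R}(x_1,\dots,x_n)$. The case of $\mathbf{R}(\!(x_1,\dots,x_n)\!)$ was raised by Choi, Dai, Lam and Reznick \cite{CDLR}, and it was settled by Benoist \cite{Benoist} as part of a theorem on function fields over excellent henselian local rings. For analytic functions on a non-compact real manifold, the mere existence of a representation is tied to the existence of such bounds, see \cite{ABFR}. The proofs of Pfister and Benoist rest on the multiplicativity of sums of $2^n$ squares and on the classes $(-1)^n$ in Galois cohomology. These tools have no direct $p$-adic analogue, because $k$ has cohomological dimension $2$.

On the $p$-adic side, $\pi_\fp$ is bounded on number fields and its growth in an extension of given degree is bounded \cite{ADF}. It is also finite for pseudo $p$-adically closed fields by a result of Grob, see \cite[Example 2.5]{ADF}. Aschenbrenner and Srhir \cite{AS} proved versions of Kochen's theorem for $p$-adic power series, without a bound on the size of the formula. As far as we know, the finiteness of $\pi_\fp$ has not been established for any field of power series in two or more variables. Our first result is the $p$-adic counterpart of Benoist's theorem on Laurent series.

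\begin{thmalpha}\label{thm A}
Let $x=(x_1,\dots,x_n)$. Let $A$ be the ring $k[\![x]\!]$, the ring $\cO_k[\![x]\!]$, the ring $k\{x\}$ of convergent power series, or the Tate algebra $k\langle x\rangle$. If $F$ is a finitely generated extension of $\Frac A$ of transcendence degree $m$, then $\pi_\fp(F)$ is finite and bounded in terms of $\fp$ and $n+m$.
\end{thmalpha}

\noindent Since the bound is uniform, it solves the global analytic form of the $p$-adic seventeenth problem. Manifolds are locally analytic, Hausdorff and second countable. A meromorphic function is locally a quotient of two analytic functions.

\begin{thmalpha}\label{thm B}
For every $n$ there is a polynomial $P\in\fo[X_1,\dots,X_N]$ with the following property. Let $f$ be a meromorphic function on an $n$-dimensional analytic manifold $M$ over $k$, with values in $\cO_k$ wherever it is defined. Then there are meromorphic functions $g_i,h_i$ on $M$ such that
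\[ f=\frac{P(\gamma(g_1),\dots,\gamma(g_N))}{1+\varpi P(\gamma(h_1),\dots,\gamma(h_N))}. \]
\end{thmalpha}

\noindent Both statements follow from a theorem on henselian pairs. It requires neither regularity nor excellence, and the residue fields need not be related to $k$.

\begin{thmalpha}\label{thm C}
For all integers $d,b\geq 1$ there is an integer $N$ with the following property. Let $(A,I)$ be a henselian pair, where $A$ is a Noetherian domain containing $\fo$. Let $F$ be a finitely generated extension of $\Frac A$ with $\dim A+\trdeg(F/\Frac A)\leq d$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\varpi\in I$;
\item[(b)] $\varpi$ is invertible in $A$, and $\pi_\fp(E)\leq b$ for every finitely generated extension $E$, of transcendence degree at most $d$, of a residue field of $\Spec A/I$.
\end{enumerate}
Then $\pi_\fp(F)\leq N$.
\end{thmalpha}

\noindent Case (b) can be iterated, which gives the next corollary.

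\begin{cor*}
Let $F$ be obtained from $k$ by finitely many steps, each of which is a finitely generated extension or has the form $E\mapsto E(\!(x_1,\dots,x_r)\!)$. Then $\pi_\fp(F)$ is finite.
\end{cor*}

The proof of Theorem \ref{thm C} compares two rates of growth. Consider the system
\[ \sum_{i=1}^N y_i^{(q-1)j}=0,\qquad j=1,\dots,s. \]
Over a field with a $\fp$-valuation, it has a non-trivial solution only if $N$ is exponentially large in $s$. This is the phenomenon behind the counterexamples of Arkhipov and Karatsuba \cite{AK} to Artin's conjecture on $p$-adic forms. We show that if a field as in Theorem \ref{thm C} has no $\fp$-valuation, then a suitable extension of bounded degree has a solution with $N$ polynomial in $s$. Section \ref{sec small} constructs the extension, and Sections \ref{sec p} and \ref{sec zero} construct the solution.

Our bounds come from a compactness argument and are not explicit. They depend on the dimension, so they leave open the question of \cite{ADF} whether some field has infinite $\fp$-Pythagoras number.

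\section{Preliminaries and notation}\label{sec prelim}

\subsection*{Valuations}
Let $E$ be a field which is an $\fo$-algebra. We denote by $\Val(E)$ the set of valuations $v$ of $E$, up to equivalence, with $v\geq0$ on $\fo$ and $v(\varpi)>0$. In characteristic $p$ this includes the trivial valuation. We give $\Val(E)$ the constructible topology, in which the sets $\{v : v(x)\geq 0\}$ are open and closed. This space is compact.

In characteristic zero, $v\in\Val(E)$ is a $\fp$-valuation if and only if $v(x^q-x)\geq v(\varpi)$ for all $x\in\cO_v$. In that case $\gamma$ has no pole in $E$ and $\gamma(E)\subseteq\cO_v$. For any $v\in\Val(E)$ and any $x\in E$ which is not a pole of $\gamma$, the definition of $\gamma$ gives
\begin{equation}\label{eq gamma}
v(x)\geq 0\ \text{ and }\ v(x^q-x)<v(\varpi)\quad\Longrightarrow\quad v(\gamma(x))<0.
\end{equation}
We fix a prime $\ell\neq p$, and we denote by $e$ the ramification index of $k$ over $\mathbf{Q}_p$.

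\subsection*{Pythagoras numbers}
List the polynomials over $\fo$ as $P_1,P_2,\dots$, allowing repetitions, so that $P_i\in\fo[X_1,\dots,X_i]$. Let $R_N(F)$ be the set of elements \eqref{eq Kochen} with $P,P'\in\{P_1,\dots,P_N\}$. The Kochen--Roquette theorem says that
\[ R(F)=\bigcup_{N\geq1} R_N(F) \]
for every extension $F$ of $k_0$, where $R(F)=F$ if $F$ has no $\fp$-valuation; see \cite[\S 6]{PR} and \cite[\S 2.1]{ADF}. We define $\pi_\fp(F)$ as the least $N$ with $R(F)=R_N(F)$.

The normalisation in \cite{ADF} is slightly different. Both definitions exhaust $R(F)$, for all $F$ at once, by an increasing sequence of existentially defined sets. By the compactness theorem, each of the two numbers is bounded in terms of the other.

\subsection*{Ultraproducts}
Fix a non-principal ultrafilter on $\mathbf{N}$. The ultraproduct of a sequence of fields $(F_\nu)$ is denoted by $F^*$. We call $(F_\nu)$ \textit{critical} if $F^*$ has a $\fp$-valuation $w$, while almost no $F_\nu$ has one.

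\begin{rmk}\label{rmk adjoin}
Let $w$ be a $\fp$-valuation on $F^*$ and $\theta$ an element of the henselisation of $(F^*,w)$. Apply {\L}o\'s's theorem to the minimal polynomial of $\theta$. It shows that $F^*(\theta)$ is the ultraproduct of finite extensions $F'_\nu$ of $F_\nu$. This field again has a $\fp$-valuation extending $w$. When we replace $(F_\nu)$ by $(F'_\nu)$, we say that we \textit{adjoin} $\theta$. A critical sequence remains critical under this operation.
\end{rmk}

The following is a variant of the compactness argument of \cite[\S 3]{ADF}.

\begin{lemma}\label{lemma critical}
Let $\mathcal{C}$ be a class of extensions of $k_0$ that is stable under finite extensions. If $\pi_\fp$ is not bounded on $\mathcal{C}$, then $\mathcal{C}$ contains a critical sequence.
\end{lemma}
\begin{proof}
Choose $F_\nu\in\mathcal{C}$ and $f_\nu\in R(F_\nu)\setminus R_\nu(F_\nu)$. The element $f=(f_\nu)$ lies in no $R_N(F^*)$. Hence $w(f)<0$ for some $\fp$-valuation $w$ of $F^*$. Since $w(\varpi f^\ell)<0$, the element $f^\ell+\varpi^{-1}$ has an $\ell$-th root in the henselisation, and we adjoin it. If $v$ were a $\fp$-valuation of the new field $F_\nu$, we would have $v(f_\nu)\geq0$. The $\ell$-th power $f_\nu^\ell+\varpi^{-1}$ would then have value $-v(\varpi)$, which is not divisible by $\ell$.
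\end{proof}

\subsection*{Models}
Let $(A,I)$, $F$ and $d$ be as in Theorem \ref{thm C}, without assuming (a) or (b). A \textit{model} of $F$ is an integral projective $A$-scheme $X$ with function field $F$. Its \textit{special fibre} is $Y=X\otimes_AA/I$, which is non-empty because $I$ lies in the Jacobson radical of $A$. By the dimension inequality \cite[Theorem 15.5]{Matsumura}, we have $\dim X\leq d$, and the residue fields of $X$ have transcendence degree at most $d$ over those of $\Spec A$.

Given finitely many elements of $F$, taking the closure of a graph produces a model over $X$ on which each of them is a morphism to $\mathbf{P}^1$. If $f$ is such an element and $\xi$ a point of this model, then $f\in\cO_\xi$ or $1/f\in\fm_\xi$.

On every model we fix an ample line bundle $L$ with sections $t_0,\dots,t_d$ that have no common zero. They exist by graded prime avoidance, after replacing a given ample bundle by a power.

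\subsection*{Power sums}
Let $s\geq2$ be an even integer, and set $r_j=(q-1)j$ for $1\leq j\leq s$. A \textit{solution of length} $N$ in a ring is a tuple $y=(y_1,\dots,y_N)$ such that
\begin{equation}\label{eq system}
\prod_{i=1}^N\bigl(1-y_i^{q-1}T\bigr)\equiv 1\pmod{T^{s+1}}.
\end{equation}
The coefficient $E_j(y)$ of $T^j$ on the left is a form of degree $r_j$. Thus we may also speak of solutions in the sections of a line bundle. A multiple $\lambda y$ of a solution is a solution, and so is the concatenation of two solutions. For a field $E$, we denote by $\sigma_s(E)$ the least length of a non-zero solution in $E$.

By Newton's identities, \eqref{eq system} implies that $\sum_iy_i^{r_j}=0$ for $1\leq j\leq s$, and the converse holds in $\mathbf{Q}$-algebras. We use the form \eqref{eq system} because of its differential. Taking logarithmic derivatives, we find that at a solution
\begin{equation}\label{eq differential}
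dE_j=-(q-1)\sum_i y_i^{r_j-1}\,dy_i,
\end{equation}
and $q-1$ is invertible in $\fo$.

The next lemma is the argument of Arkhipov and Karatsuba \cite{AK}; see \cite{Alemu} for extensions of $\mathbf{Q}_p$.

\begin{lemma}\label{lemma AK}
If $E$ has a $\fp$-valuation $w$, then $\sigma_s(E)\geq p^{s/(2e)}$.
\end{lemma}
\begin{proof}
Scale a non-zero solution so that all $y_i$ lie in $\cO_w$ and the number $N_0$ of units among them is positive. Then $u_i=y_i^{q-1}$ is congruent modulo $\varpi$ to $1$ if $y_i$ is a unit, and to $0$ otherwise. The polynomial
\[ \Pi(U)=\sum_{j=s/2}^{s-1}\binom{s-1}{j}U^j(1-U)^{s-1-j} \]
has degree less than $s$, is divisible by $U^{s/2}$, and is congruent to $1$ modulo $(1-U)^{s/2}$. Hence $0=\sum_i\Pi(u_i)\equiv N_0$ modulo $\varpi^{s/2}$. It follows that $N_0\geq p^{s/(2e)}$.
\end{proof}

\section{Valuations with small residue field}\label{sec small}

Fix $s$ and set $Q=q^{s!}$. We call $v\in\Val(E)$ \textit{small} if its residue field embeds in $\mathbf{F}_Q$. Equivalently, $v(x^Q-x)>0$ for all $x\in\cO_v$, so the small valuations form a closed subset of $\Val(E)$. In this section we remove all small valuations from a critical sequence.

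Choose monic polynomials $g_1,g_2\in\fo[T]$ of degrees $s!+1$ and $s!+2$ which are irreducible modulo $\varpi$. They have no root in $\mathbf{F}_Q$. Set
\[ \Phi(Z,T)=(Z^q-Z)\,g_1(T)+T. \]

\begin{lemma}\label{lemma Phi}
Let $v\in\Val(E)$ and $z\in E$.
\begin{enumerate}
\item If $v$ is a henselian $\fp$-valuation and $v(z)\geq0$, then $\Phi(z,T)$ has a root in $E$.
\item If $v(z)<0$ and $\Phi(z,T)$ has a root in $E$, then $v$ is not small.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $\Phi(z,T)$ reduces to $T$, and Hensel's lemma applies. In the second case $g_1(T)+T/(z^q-z)$ is monic, has coefficients in $\cO_v$, and has the same reduction as $g_1$. A root is therefore integral, and its residue does not lie in $\mathbf{F}_Q$.
\end{proof}

By compactness, finitely many values of $\gamma$ show that a given field has no $\fp$-valuation. Two values are enough if we only consider small valuations. The use of a form without residual zeros to realise a minimum of values is classical; compare \cite[\S 3]{ADFapprox}.

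\begin{prop}\label{prop two}
Let $F$ be an extension of $k_0$ which has no $\fp$-valuation and contains no pole of $\gamma$. There are $x,x'\in F$ such that every small valuation $v$ of $F$ satisfies $v(\gamma(x))<0$ or $v(\gamma(x'))<0$.
\end{prop}
\begin{proof}
We may assume that $F$ has a small valuation; this ensures that the denominators below are non-zero. A small valuation is not a $\fp$-valuation. By compactness there are $a_1,\dots,a_t,b_1,\dots,b_t\in F$ such that every small $v$ satisfies, for some $i$, one of the conditions
\[ \text{(i)}\ \ 0<v(a_i)<v(\varpi),\qquad\qquad\text{(ii)}\ \ v(b_i)\geq0\ \text{ and }\ v(b_i^q-b_i)=0. \]

Let $\mu(X,X')$ be the quotient of the homogenisation of $g_2$ by that of $g_1$. For every small $v$ and every $(a,a')\neq(0,0)$ we have $v(\mu(a,a'))=\min(v(a),v(a'))$. Set
\[ a'_i=\frac{a_i^Q-a_i}{\mu(a_i,1)^{Q+1}}. \]
Distinguishing according to the sign of $v(a_i)$, we see that $v(a'_i)>0$ for every small $v$, and that $v(a'_i)=v(a_i)$ when $v(a_i)>0$. Iterating $\mu$ gives $x\in F$ with $v(x)=\min(v(\varpi),v(a'_1),\dots,v(a'_t))$ for every small $v$. If $v$ satisfies (i), then $0<v(x)<v(\varpi)$, and so $v(\gamma(x))<0$ by \eqref{eq gamma}.

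Now set
\[ b'_i=\frac{b_i}{1+b_i^Q-b_i},\qquad \epsilon_i=\bigl((b'_i)^q-b'_i\bigr)^{Q-1},\qquad x'=\sum_i b'_i\,\epsilon_i\prod_{j<i}(1-\epsilon_j). \]
Let $v$ be small. Then $b'_i\in\cO_v$, and $b'_i$ has the same residue as $b_i$ if $b_i\in\cO_v$. The residue of $\epsilon_i$ is $0$ if that of $b'_i$ lies in $\mathbf{F}_q$, and $1$ otherwise. If $v$ satisfies (ii), the residue of $x'$ is thus that of the first $b'_i$ whose residue is not in $\mathbf{F}_q$. We get $v(\gamma(x'))<0$ from \eqref{eq gamma}.
\end{proof}

\begin{cor}\label{cor no small}
Let $(F_\nu)$ be a critical sequence. After adjoining two elements, almost no $F_\nu$ has a small valuation.
\end{cor}
\begin{proof}
The field $F^*$ contains no pole of $\gamma$, so the same holds for almost all $F_\nu$. Proposition \ref{prop two} gives elements $x=(x_\nu)$ and $x'=(x'_\nu)$ of $F^*$. By Lemma \ref{lemma Phi}(1) we can adjoin roots of $\Phi(\gamma(x),T)$ and $\Phi(\gamma(x'),T)$. The restriction of a small valuation is small, so Lemma \ref{lemma Phi}(2) concludes the proof.
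\end{proof}

We shall need to pass from a function field to the points of a model. No resolution of singularities is required for this.

\begin{lemma}\label{lemma model}
Let $A$ and $F$ be as in Section \ref{sec prelim}. If $F$ has no small valuation, then it has a model none of whose residue fields has a small valuation. The same holds for $\fp$-valuations.
\end{lemma}
\begin{proof}
By compactness there is a finite set $S\subset F$ such that every $u\in\Val(F)$ admits $f\in S\cap\cO_u$ with $u(f^Q-f)=0$. Let $X$ be a model on which all elements of $S$ are morphisms to $\mathbf{P}^1$. Take $\xi\in X$ and $v\in\Val(\kappa(\xi))$. Choose a valuation ring $V$ of $F$ dominating $\cO_\xi$, extend $v$ to the residue field of $V$, and let $u\in\Val(F)$ be the composite valuation. The corresponding $f$ lies in $V$, so $1/f\notin\fm_\xi$ and $f\in\cO_\xi$. Its residue $\bar f\in\kappa(\xi)$ satisfies $v(\bar f)\geq0$ and $v(\bar f^Q-\bar f)=0$. Hence $v$ is not small.

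For $\fp$-valuations, only points of characteristic zero matter. The same argument applies to them with the condition $u(f^q-f)<u(\varpi)$.
\end{proof}

\section{Henselian rings of residue characteristic \texorpdfstring{$p$}{p}}\label{sec p}

In this section we prove case (a) of Theorem \ref{thm C} and deduce Theorem \ref{thm B}. The main point is the following lifting theorem, which holds in every residue characteristic. Set
\[ c=(d+1)(q-1)s,\qquad C_d(s)=(d+1)^2\,s\,(c+1)^d. \]
For fixed $d$, the number $C_d(s)$ is a polynomial in $s$.

\begin{thm}\label{thm lifting}
Let $X$ be a model of $F$, with special fibre $Y$. Assume that every residue field of $Y$ has more than $(q-1)s$ elements. Assume also that, for some $a_0\geq0$, there is a solution $y\in\HH^0(Y,L^{a_0})^N$ whose entries have no common zero. Then $\sigma_s(F)\leq C_d(s)N$.
\end{thm}

\noindent The solution $y$ itself need not lift to $X$. We concatenate multiples of $y$ until the differential \eqref{eq differential} becomes surjective on global sections.

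\subsection*{Step 1: Making the differential surjective at every point}
We first find $(d+1)^2s$ sections $\lambda_\alpha$ of a single power of $L$ on $Y$ with the following property: at every point of $Y$, some $s$ of them are non-zero and have pairwise distinct $(q-1)$-th powers.

Let $Z\subseteq Y$ be a non-empty closed subset, and choose a closed point on each of its irreducible components. The sections of a large power of $L$ take arbitrary values at these points. By the hypothesis on the residue fields, there is a batch of $s$ sections with the required property at all of them. The subset of $Z$ where the batch fails is closed and of smaller dimension. Starting from $Z=Y$, we see that $d+1$ batches suffice. To put them in the same degree, replace each batch by its products with suitable powers of $t_0,\dots,t_d$.

Let $y'=(\lambda_\alpha y_i)_{\alpha,i}$. This is a solution of length $N_1=(d+1)^2sN$ in some $\HH^0(Y,L^a)$. Consider the map of sheaves
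\begin{equation}\label{eq sheaf}
\cO_Y^{N_1}\longrightarrow\bigoplus_{j=1}^sL^{a(r_j-1)}|_Y,\qquad (h_i)_i\longmapsto\Bigl(\sum_i (y'_i)^{r_j-1}h_i\Bigr)_j.
\end{equation}
We have $r_j-1=(q-2)+(q-1)(j-1)$. At each point, the matrix of \eqref{eq sheaf} therefore contains an invertible Vandermonde matrix, up to non-zero factors in its columns. So \eqref{eq sheaf} is surjective.

\subsection*{Step 2: Making it surjective on global sections}
By Serre vanishing there is $m\geq1$ such that, for every $n\geq m$:
\begin{enumerate}
\item[(S1)] the twist of \eqref{eq sheaf} by $L^n$ is surjective on global sections;
\item[(S2)] $\HH^i(Y,L^n)=0$ for all $i>0$;
\item[(S3)] $\HH^0(X,L^n)\otimes_AA/I\to\HH^0(Y,L^n)$ is an isomorphism.
\end{enumerate}
We have no control on $m$, but it will not affect the length of the solution. Set $\tau_i=t_i^m$, and let $G_\beta$ run over the monomials of degree $c$ in $\tau_0,\dots,\tau_d$. There are at most $(c+1)^d$ of them. The following lemma is a crude substitute, valid on any projective scheme, for the tangent space computation of Fr\"oberg, Ottaviani and Shapiro \cite{FOS}.

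\begin{lemma}\label{lemma monomials}
For $1\leq r\leq(q-1)s$ we have
\[ \HH^0(Y,L^{r(a+cm)})=\sum_\beta G_\beta^{\,r-1}\,\HH^0(Y,L^{ra+cm}). \]
\end{lemma}
\begin{proof}
We may assume that $r\geq2$. Set $M_n=\HH^0(Y,L^{ra+nm})$. The $\tau_i$ have no common zero, so their Koszul complex is exact. Together with (S2) this gives $M_{n+1}=\sum_i\tau_iM_n$ for $n\geq d+1$. Hence $M_{rc}$ is the sum of the subspaces $\tau_0^{n_0}\cdots\tau_d^{n_d}M_{d+1}$ with $\sum_in_i=rc-d-1$. Since $c\geq r(d+1)$, we have
\[ \sum_i\Bigl\lfloor\frac{n_i}{r-1}\Bigr\rfloor\geq\frac{rc-d-1}{r-1}-(d+1)\geq c. \]
Each such monomial is thus the product of some $G_\beta^{r-1}$ and a monomial of degree $c-d-1$. The latter maps $M_{d+1}$ into $M_c$.
\end{proof}

Let $y''=(G_\beta y'_i)_{\beta,i}$. This is a solution of length $N_2\leq C_d(s)N$ in $\HH^0(Y,L^{a+cm})$, and its entries have no common zero. The differential of $(E_1,\dots,E_s)$ at $y''$ is a linear map
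\begin{equation}\label{eq global differential}
\HH^0(Y,L^{a+cm})^{N_2}\longrightarrow\bigoplus_{j=1}^s\HH^0(Y,L^{r_j(a+cm)}).
\end{equation}
By \eqref{eq differential} and (S1), the coordinates with a given index $\beta$ have image
\[ \bigoplus_{j=1}^s G_\beta^{\,r_j-1}\,\HH^0(Y,L^{r_ja+cm}). \]
Summing over $\beta$ and using Lemma \ref{lemma monomials}, we conclude that \eqref{eq global differential} is surjective.

\subsection*{Step 3: Lifting the solution}
\begin{proof}[End of the proof of Theorem \ref{thm lifting}]
Consider the finite $A$-modules
\[ U=\HH^0(X,L^{a+cm})^{N_2},\qquad U'=\bigoplus_j\HH^0(X,L^{r_j(a+cm)}). \]
They need not be free. Choose a surjection $A^{n_1}\to U$ and a presentation $A^{n_2}\xrightarrow{\rho}A^{n_3}\to U'\to0$. Expanding the forms $E_j$ in the generators of $U$ and lifting the coefficients, we obtain a polynomial map $\widetilde E\colon A^{n_1}\to A^{n_3}$ above $(E_1,\dots,E_s)\colon U\to U'$.

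By (S3), the solution $y''$ gives a zero modulo $I$ of the $n_3$ polynomials $\widetilde E(z)-\rho(z')$. By Step 2, their Jacobian matrix at this zero has a right inverse modulo $I$. Lift the zero to $\zeta\in A^{n_1+n_2}$ and the right inverse to a matrix $J$ over $A$, and substitute $(z,z')=\zeta+Ju$. We get $n_3$ equations in $n_3$ unknowns $u$. Modulo $I$, they vanish at $u=0$, where their Jacobian matrix is the identity. Since $(A,I)$ is henselian, they have a zero with coordinates in $I$, see \cite[Tag 09XI]{Stacks}.

The image of this zero in $U$ is a solution on $X$ which restricts to $y''$. It is non-zero because $Y\neq\emptyset$. Trivialising $L$ at the generic point gives a non-zero solution of length $N_2$ in $F$.
\end{proof}

\subsection*{Step 4: Comparing the two bounds}
\begin{cor}\label{cor polynomial}
Assume that $\varpi\in I$ and that $F$ has no small valuation. Then $\sigma_s(F)\leq ps\,C_d(s)$.
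\end{cor}
\begin{proof}
Take the model given by Lemma \ref{lemma model}. A residue field with at most $(q-1)s$ elements would have degree at most $s$ over $\mathbf{F}_q$, and its trivial valuation would be small. So there is no such residue field. Let $N$ be the power of $p$ with $s<N\leq ps$. As $Y$ has characteristic $p$, we have $(1-T)^N=1-T^N$ on $Y$. Thus $(1,\dots,1)$ is a solution of length $N$, and Theorem \ref{thm lifting} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C} in case (a)]
Suppose that there is no bound for some $d$. Lemma \ref{lemma critical} gives a critical sequence $(F_\nu)$ of fields satisfying (a), over pairs that may depend on $\nu$. Choose an even $s$ with $ps\,C_d(s)<p^{s/(2e)}$. By Corollary \ref{cor no small} we may assume that almost no $F_\nu$ has a small valuation. Corollary \ref{cor polynomial} and {\L}o\'s's theorem then give $\sigma_s(F^*)<p^{s/(2e)}$. This contradicts Lemma \ref{lemma AK}.
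\end{proof}

\subsection*{Application to analytic manifolds}
We need to know that integrality at the points of a ball implies integrality at all $\fp$-valuations. Statements of this kind are proved in \cite{AS} by model theory. We include a short geometric proof of the one we use.

\begin{lemma}\label{lemma Tate}
Let $F=\Frac k\langle x_1,\dots,x_n\rangle$. If $f\in F$ takes values in $\cO_k$ on a dense open subset of $\cO_k^n$, then $f\in R(F)$.
\end{lemma}
\begin{proof}
Let $w$ be a $\fp$-valuation of $F$. For $a\in\cO_k\langle x\rangle$, the element $1+\varpi a^\ell$ is an $\ell$-th power. If $w(a)$ were negative, its value $w(\varpi)+\ell w(a)$ would not be divisible by $\ell$. So $\cO_k\langle x\rangle\subseteq\cO_w$, and the valuation ring $V=\cO_w[1/\varpi]$ contains $k\langle x\rangle$. The residue field of $V$ is a discretely valued extension of $k$ with the same uniformiser and residue field. Since $k$ is complete, it equals $k$.

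The Tate algebra is excellent. By resolution of singularities \cite{Temkin}, there is a regular scheme $X$, projective and birational over $\Spec k\langle x\rangle$, on which $f$ is a morphism to $\mathbf{P}^1$. The centre of $V$ is a point $\xi\in X(k)$. If $w(f)<0$, then $f(\xi)\notin\cO_k$, and the same holds on a neighbourhood of $\xi$ in the $n$-dimensional manifold $X(k)$. The exceptional locus is nowhere dense in this manifold. So $f$ is non-integral on a non-empty open subset of $\cO_k^n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Apply case (a) of Theorem \ref{thm C} to $A=\cO_k\langle x_1,\dots,x_n\rangle$ and $I=\varpi A$. We obtain $N_0$ with $R(F)=R_{N_0}(F)$, where $F=\Frac A$. Set
\[ P=\sum_{i=1}^{N_0}X_{N_0+i}\,P_i(X_1,\dots,X_i). \]
We have $\gamma(0)=0$, and by Hensel's lemma $\gamma$ takes the value $1$ on $k$. So the last $N_0$ variables allow us to select any of the $P_i$. Every element of $R(F)$ therefore has the form \eqref{eq Kochen} with this polynomial in both places.

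Cover $M$ by countably many compact open balls $B_i\simeq\cO_k^n$, on each of which $f$ is given by an element of $F$. The set $B_i\setminus\bigcup_{j<i}B_j$ is compact and open in $B_i$, so it is a finite disjoint union of smaller balls. We may thus assume that the balls are disjoint. By Lemma \ref{lemma Tate}, the function $f$ has the required form on each of them. The functions $g_i$ and $h_i$ obtained on the different balls define meromorphic functions on $M$.
\end{proof}

\section{Henselian rings of residue characteristic zero}\label{sec zero}

We now prove case (b) of Theorem \ref{thm C}. There is no longer an obvious solution on the special fibre. We first build one from solutions in its residue fields, and then obtain those from the hypothesis on their Pythagoras numbers.

\subsection*{Step 1: From the residue fields to the special fibre}
Let $B$ be a $\mathbf{Q}$-algebra. For $y\in B$, set $\phi(y)=(y^{r_1},\dots,y^{r_s})$. This is a multiplicative map to the ring $B^s$, and $(y_i)$ is a solution if and only if $\sum_i\phi(y_i)=0$.

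We use Hua's theorem on Tarry's problem \cite{Hua}: for every $h\geq1$ there are two families of integers, of the same size $O(h^2\log 2h)$, whose power sums agree for the exponents $1,\dots,h$ and differ for the exponent $h+1$.

\begin{lemma}\label{lemma Hua}
There is an integer $W(s)=O(s^4)$ such that, for every $\mathbf{Q}$-algebra $B$, every element of $B^s$ is a difference of two sums of $W(s)$ values of $\phi$.
\end{lemma}
\begin{proof}
Suppose that $r_j\geq2$. Take families $(a_i)$ and $(a'_i)$ as above for $h=r_j-2$; if $h=0$, take $(1)$ and $(0)$. Set
\[ \Delta_j(x)=\sum_i\bigl(\phi(x+a_i)-\phi(x+a'_i)-\phi(a_i)+\phi(a'_i)\bigr). \]
If $r_j=1$, set $\Delta_j=\phi$. By the binomial formula, the first $j-1$ coordinates of $\Delta_j(x)$ vanish, and the $j$-th is a non-zero rational multiple of $x$. We can therefore write any vector as $\Delta_1(x_1)+\dots+\Delta_s(x_s)$, by choosing $x_1,\dots,x_s$ in turn.
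\end{proof}

The next statement plays the role of Mah\'e's bound for the level of a ring \cite{Mahe}.

\begin{prop}\label{prop ring}
Let $B$ be a Noetherian $\mathbf{Q}$-algebra of dimension at most $d$. Assume that $\sigma_s(E)\leq N$ for every residue field $E$ of $\Spec B$. Then $B$ has a solution with first entry $1$ and of length at most $1+(d+1)(s+1)W(s)N$.
\end{prop}
\begin{proof}
We argue by induction on $d$, starting with the zero ring for $d=-1$.

Let $\mathfrak q$ be a minimal prime, and choose a solution $y$ of length $N$ in $\kappa(\mathfrak q)$ with first entry $1$. Concatenate $y$ with the $s$ solutions $y,2y,\dots,sy$. By \eqref{eq differential}, the Jacobian matrix with respect to the first entries of these $s$ blocks is invertible. Hence this solution lifts to the Artinian ring $B_\mathfrak{q}$, keeping its first entry equal to $1$. Do this for all minimal primes and clear denominators. We obtain $h\in B$, lying in no minimal prime, such that $-\phi(h)$ is a sum of $(s+1)N-1$ values of $\phi$ on $B$.

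The ring $B/h^{r_s}B$ has dimension at most $d-1$. By induction there are at most $d(s+1)W(s)N$ elements $z_i\in B$ and a vector $\mathbf{b}\in B^s$ such that
\[ \phi(1)+\sum_i\phi(z_i)=\phi(h)\,\mathbf{b}. \]
Write $\mathbf{b}=\sum_i\phi(u_i)-\sum_i\phi(u'_i)$ as in Lemma \ref{lemma Hua}. Then
\[ -\phi(h)\,\mathbf{b}=\sum_i\bigl(-\phi(h)\bigr)\phi(u_i)+\sum_i\phi(hu'_i) \]
is a sum of $(s+1)W(s)N$ values of $\phi$. Adding the two identities gives the result.
\end{proof}

\begin{cor}\label{cor zero}
Assume that $\varpi$ is invertible in $A$. Let $X$ be a model of $F$ such that $\sigma_s(\kappa(\xi))\leq N$ for every point $\xi$ of the special fibre $Y$. Then
\[ \sigma_s(F)\leq D_d(s)N,\qquad\text{where } D_d(s)=2(d+1)^2(s+1)W(s)C_d(s). \]
\end{cor}
\begin{proof}
Apply Proposition \ref{prop ring} to the affine open subset of $Y$ where $t_i\neq0$. Multiply the resulting solution by a large power of $t_i$, the same for all $i$. It extends to a solution on $Y$ whose first entry is that power of $t_i$. The concatenation of these $d+1$ solutions has no common zero, so Theorem \ref{thm lifting} applies.
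\end{proof}

\subsection*{Step 2: Solving the system on a fixed variety}
Fix $b$ and set $m=2b$. Let $E$ be an extension of $k_0$ with no $\fp$-valuation and with $\pi_\fp(E)\leq b$. Then $1/\varpi\in R_b(E)$. This gives an identity $1+\varpi\bigl(P_j(\gamma(x'))-P_i(\gamma(x))\bigr)=0$, with $i,j\leq b$ and $x,x'\in E^b$, where $\gamma$ is applied to each entry. Multiplying over all pairs $(i,j)$, we obtain a polynomial $\Psi\in\fo[Z_1,\dots,Z_m]$, depending only on $b$, such that
\begin{equation}\label{eq certificate}
1+\varpi\Psi(\gamma(x))=0\quad\text{for some }x\in E^m.
\end{equation}
Let $V\subset\mathbf{A}^{2m}_{k_0}$ be defined by the equations
\[ 1+\varpi\Psi(Z_1,\dots,Z_m)=0,\qquad\Phi(Z_i,T_i)=0\quad(1\leq i\leq m). \]
The scheme $V$ depends on $s$ through $\Phi$, but the bound $2m$ for its dimension does not. Let $\fo^h$ be the henselisation of $\fo$, and $k_0^h$ its fraction field.

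\begin{prop}\label{prop fixed}
There is a finite extension $k_1$ of $k_0$ inside $k_0^h$ such that $\sigma_s(E)\leq ps\,C_{2m+1}(s)$ for every extension $E$ of $k_1$ with $V(E)\neq\emptyset$.
\end{prop}
\begin{proof}
Let $E$ be a residue field of $V\otimes_{k_0}k_0^h$, and let $v\in\Val(E)$. The first equation forces $v(Z_i)<0$ for some $i$. By Lemma \ref{lemma Phi}(2), the valuation $v$ is not small. Corollary \ref{cor polynomial}, applied with $A=\fo^h$, gives a non-zero solution of length $ps\,C_{2m+1}(s)$ in $E$.

By Noetherian induction, $V\otimes_{k_0}k_0^h$ is then a finite union of locally closed subschemes, each of which carries a solution of this length with an invertible entry. These finitely many data descend to a finite extension $k_1$ of $k_0$.
\end{proof}

\subsection*{Step 3: End of the proof}
\begin{proof}[Proof of Theorem \ref{thm C} in case (b)]
Suppose that there is no bound for some $d$ and $b$. Lemma \ref{lemma critical} gives a critical sequence $(F_\nu)$ of fields satisfying (b). Choose an even $s$ such that
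\begin{equation}\label{eq choice}
D_d(s)\cdot ps\,C_{2m+1}(s)<p^{s/(2e)}.
\end{equation}
This is possible because the left-hand side grows polynomially. The choice of $s$ determines $\Phi$, $V$ and $k_1$, independently of $\nu$.

By Lemma \ref{lemma model}, almost every $F_\nu$ has a model $X_\nu$ whose residue fields have no $\fp$-valuation. By (b), every residue field of its special fibre $Y_\nu$ satisfies \eqref{eq certificate}. We claim that there are $d+1$ tuples $x^{(0)}_\nu,\dots,x^{(d)}_\nu\in F_\nu^m$ such that every $\xi\in Y_\nu$ admits an index $j$ with
\begin{equation}\label{eq layers}
\gamma(x_\nu^{(j)})\in\cO_{X_\nu,\xi}^{\,m}\qquad\text{and}\qquad 1+\varpi\Psi(\gamma(x_\nu^{(j)}))\in\fm_\xi.
\end{equation}
Indeed, let $Z\subseteq Y_\nu$ be closed and non-empty. Its generic points lie in one affine open subset of $X_\nu$. The semi-local ring of $X_\nu$ at these points surjects onto the product of their residue fields. Lifting tuples as in \eqref{eq certificate} gives a single tuple which satisfies \eqref{eq layers} on a dense open subset of $Z$. The claim follows by induction on $\dim Z$.

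These tuples define $(d+1)m$ elements $x_i^{(j)}$ of $F^*$. By Lemma \ref{lemma Phi}(1), we can adjoin a root $\theta_i^{(j)}$ of each $\Phi(\gamma(x_i^{(j)}),T)$. The henselisation of $F^*$ contains $k_0^h$, so we can also adjoin a primitive element of $k_1$. Let $(F'_\nu)$ be the resulting critical sequence. Choose a model $X'_\nu\to X_\nu$ of $F'_\nu$ on which all the adjoined elements are morphisms to $\mathbf{P}^1$.

Let $\xi'$ be a point of the special fibre of $X'_\nu$, lying above $\xi\in Y_\nu$. An adjoined element which is integral over $\cO_{\xi'}$ lies in $\cO_{\xi'}$, since its inverse cannot lie in $\fm_{\xi'}$. In particular $\kappa(\xi')$ contains $k_1$. Take $j$ as in \eqref{eq layers}, and let $z\in\kappa(\xi)^m$ be the residue of $\gamma(x_\nu^{(j)})$. If $z_i^q=z_i$, then $0$ is a root of $\Phi(z_i,T)$. Otherwise $\theta^{(j)}_{i,\nu}$ is integral over $\cO_\xi$, and its residue is a root of $\Phi(z_i,T)$ in $\kappa(\xi')$. Thus $V(\kappa(\xi'))\neq\emptyset$.

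Proposition \ref{prop fixed} now gives $\sigma_s(\kappa(\xi'))\leq ps\,C_{2m+1}(s)$ for all such $\xi'$. By Corollary \ref{cor zero} and \eqref{eq choice}, we have $\sigma_s(F'_\nu)<p^{s/(2e)}$ for almost all $\nu$. The same bound holds in the ultraproduct, which contradicts Lemma \ref{lemma AK}.
\end{proof}

\subsection*{Application to fields of power series}
\begin{proof}[Proof of Theorem \ref{thm A}]
The rings $\cO_k[\![x]\!]$ and $\cO_k\langle x\rangle$ are Noetherian domains of dimension $n+1$ and are $\varpi$-adically complete. The second has the same fraction field as $k\langle x\rangle$. Case (a) of Theorem \ref{thm C} applies to both. For $n=0$, it bounds $\pi_\fp$ on the finitely generated extensions of $k$ of any given transcendence degree. The rings $k[\![x]\!]$ and $k\{x\}$ are Noetherian henselian local domains of dimension $n$ with residue field $k$, so case (b) applies to them.
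\end{proof}

\begin{proof}[Proof of the Corollary]
Consider the following property of an extension $E$ of $k_0$: for every $d$, the number $\pi_\fp$ is bounded on the finitely generated extensions of $E$ of transcendence degree at most $d$. The field $k$ has this property by Theorem \ref{thm A}. It passes from $E$ to finitely generated extensions of $E$. It passes from $E$ to $E(\!(x_1,\dots,x_r)\!)$ by case (b) of Theorem \ref{thm C}, applied to $E[\![x_1,\dots,x_r]\!]$.
\end{proof}

\end{document}
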